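\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Counting the tiles of the integers that have no lattice tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tn}{T_{\mathrm{non\text{-}AP}}}

\begin{document}

\maketitle

\begin{abstract}
About $3^{n/3}$ subsets of $\{1,\ldots,n\}$ tile $\Z$ by translations, and almost all of them do so along an arithmetic progression. Following a suggestion of Linial, Ghosal, Lim and Tzalik asked for the number, typical structure and typical density of the remaining tiles. We answer all three questions. Their number is $(c+o(1))2^{3n/8}$, for an explicit $c$ depending only on $n$ modulo $8$. A typical one has $2m=n/4+O(1)$ elements, two in each residue class modulo $m$, and its only tiling, up to translation, is by $\{0,m\}+4m\Z$. In contrast, we show that for $d\ge3$ the tiles in $[n]^d$ with no lattice tiling have the same exponential growth rate as all tiles.
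\end{abstract}

\section{Introduction}

For $A,B\subseteq\Z^d$, write $A\oplus B=\Z^d$ if every point of $\Z^d$ has exactly one representation as $a+b$ with $a\in A$ and $b\in B$. When $A$ is finite, we then call $A$ a \emph{tile} and $B$ a \emph{complement} of $A$. A \emph{lattice tile} is a tile that has a subgroup of $\Z^d$ as a complement. In dimension one, lattice tiles are called \emph{AP tiles}: they are the sets $A$ that form a complete system of residues modulo $|A|$. The smallest non-AP tile is $\{0,2\}$, which has the complement $\{0,1\}+4\Z$.

AP tiles are plentiful. If $n=3k$, then choosing one element of $[n]=\{1,\ldots,n\}$ from each residue class modulo $k$ produces $3^{n/3}$ of them. Benjamini, Kozma and Tzalik showed that this construction has the correct exponential order, in every dimension.

\begin{thm}[Benjamini, Kozma and Tzalik~\cite{BKT}]\label{th:BKT}
For fixed $d\ge1$, the number of tiles contained in $[n]^d$ is $3^{(1/3+o(1))n^d}$.
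\end{thm}

Recently, Ghosal, Lim and Tzalik refined this. Their results include the following description of a typical one-dimensional tile.

\begin{thm}[Ghosal, Lim and Tzalik~{\cite[Theorem 1.5]{GLT}}]\label{th:GLT}
The proportion of tiles contained in $[n]$ that are AP tiles tends to $1$ as $n\to\infty$.
\end{thm}

Thus the tiles for which tiling is a non-trivial matter are invisible in the total count. Let $\Tn(n)$ be the number of non-AP tiles contained in $[n]$, where translates are counted as different sets. The following question, in a direction suggested by Linial, was raised in~\cite{GLT}.

\begin{qn}[Ghosal, Lim and Tzalik~{\cite[Question 6.1]{GLT}}]\label{qn:main}
How fast does $\Tn(n)$ grow? What are the typical structure and the typical density $|A|/n$ of a random non-AP tile $A\subseteq[n]$?
\end{qn}

We answer Question~\ref{qn:main} in full. Set
$$\alpha:=\frac{5^8}{2^{19}}=0.745\ldots,\qquad \beta:=\frac{3^8}{2^{13}}=0.800\ldots,\qquad
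c_r:=\frac{(5/4)^r}{1-\alpha}+\frac{\beta\,(4/3)^r}{1-\beta}.$$
Our first result gives an asymptotic formula, with an error term that is exponentially smaller than the main term (we have $8^{1/8}=1.2968\ldots$ and $6^{1/7}=1.2917\ldots$).

\begin{thm}\label{th:count}
Write $n=8j+r$ with $0\le r\le7$. Then
$$\Tn(n)=c_r8^j+O\big(n6^{n/7}\big).$$
\end{thm}

The main term comes from the following sets. Say that $A\subseteq\Z$ is \emph{$m$-paired} if every residue class modulo $m$ contains exactly two elements of $A$, and their difference is congruent to $2m$ modulo $4m$. Such a set has the complement $\{0,m\}+4m\Z$. It is not an AP tile, since it has $2m$ elements and two of them are congruent modulo $2m$.

\begin{thm}\label{th:typical}
Write $n=8j+r$ with $0\le r\le7$, and let $A$ be a uniformly random non-AP tile contained in $[n]$.
\begin{itemize}
\item[(i)] With probability $1-O(0.991^n)$, the set $A$ is $m$-paired for $m=|A|/2$, and its complements are exactly the translates of $\{0,m\}+4m\Z$.
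\item[(ii)] For fixed $r$ and fixed $i\in\Z$, as $j\to\infty$,
$$\Pr\big(|A|=2(j+i)\big)\longrightarrow
\begin{cases}
c_r^{-1}(5/4)^r\alpha^{-i}&\text{if }i\le0,\\
c_r^{-1}(4/3)^r\beta^{i}&\text{if }i\ge1.
\end{cases}$$
\end{itemize}
\end{thm}

The limits in (ii) sum to $1$. So $|A|-n/4$ is bounded in probability, and the typical density is $1/4$.

Paired sets can be counted exactly. The substance of both theorems is the next statement, which bounds the contribution of all other tilings of $\Z$ without classifying them.

\begin{thm}\label{th:rare}
Only $O(n^2e^{n/4})$ tiles contained in $[n]$ have a complement that is not a translate of $m\Z$ or of $\{0,m\}+4m\Z$ for any $m\ge1$.
\end{thm}

By Theorem~\ref{th:count}, the non-lattice tiles in dimension one have a strictly smaller growth rate than all tiles. Our last result shows that this fails from dimension three onwards: the exponent in Theorem~\ref{th:BKT} is attained by non-lattice tiles alone.

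\begin{thm}\label{th:high}
For fixed $d\ge3$, at least $3^{n^d/3-O(n^{d-1})}$ tiles contained in $[n]^d$ are not lattice tiles.
\end{thm}

After fixing notation, we prove Theorem~\ref{th:rare} in Section~\ref{sec:rare}. The main step is an entropy estimate, which uses the random-order method of Radhakrishnan~\cite{Rad} in the continuous form employed by Linial and Luria~\cite{LL}. Theorems~\ref{th:count} and~\ref{th:typical} are deduced in Section~\ref{sec:count}, and Theorem~\ref{th:high} is proved in Section~\ref{sec:high}. Section~\ref{sec:end} contains two open problems. The proofs do not use Theorem~\ref{th:BKT} or Theorem~\ref{th:GLT}.

\subsection{Notation}

Logarithms are natural, and $\Z_N:=\Z/N\Z$. For a finite set $A\subseteq\Z$, write $A(x):=\sum_{a\in A}x^a$. We use the classical fact that every complement of a tile of $\Z$ is periodic (see Newman~\cite{New}).

\begin{defn}
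Let $B\subseteq\Z$ be non-empty and periodic, with least period $N$, and write $B_0:=B\cap\{0,\ldots,N-1\}$. The \emph{order} of $B$ is $|B_0|$.
\end{defn}

So the sets of order $1$ are the translates of the sets $m\Z$. We have $A\oplus B=\Z$ if and only if $A(x)B_0(x)\equiv1+x+\cdots+x^{N-1}$ modulo $x^N-1$, that is, if and only if
\begin{equation}\label{eq:crit}
|A||B_0|=N\quad\text{and}\quad A(\zeta)B_0(\zeta)=0\ \text{ whenever }\zeta^N=1,\ \zeta\ne1.
\end{equation}
In this case the elements of $A$ are distinct modulo $N$.

\section{Proof of Theorem~\ref{th:rare}}\label{sec:rare}

We divide the complements according to their order. Those of order $2$ or $3$ are rigid enough that their tiles can be counted directly.

\begin{lem}\label{lem:small}
At most $2n^2e^{n/4}$ tiles contained in $[n]$ have a complement of order $2$ or $3$ that is not a translate of $\{0,m\}+4m\Z$ for any $m$.
\end{lem}

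For larger orders we prove a bound that does not depend on the structure of the complement. Put
$$\kappa:=e^{-2}(5/2)^{2/3}=0.2492\ldots.$$
Note that $\kappa<1/4$, because $400<e^6$.

\begin{lem}\label{lem:large}
Let $B$ be a periodic set of order at least $4$. Then at most $e^{\kappa n}$ sets $A\subseteq[n]$ satisfy $A\oplus B=\Z$.
\end{lem}

Let us first see how the two lemmas give the theorem. We need only the standard observation that the complements of a tile are determined by its size and its cyclotomic divisors (see Coven and Meyerowitz~\cite{CM}); for counting tiles one complement at a time, compare~\cite{BKT}.

\begin{proof}[Proof of Theorem~\ref{th:rare}]
For non-empty $A\subseteq[n]$, let $\Sigma(A)$ be the set of integers $h>1$ such that the $h$th cyclotomic polynomial divides $A(x)$. Call $(|A|,\Sigma(A))$ the \emph{type} of $A$. By~\eqref{eq:crit}, sets of the same type have the same complements.

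Comparing degrees gives $\sum_{h\in\Sigma(A)}\varphi(h)\le n$. Since $\varphi(h)\ge\sqrt{h/2}$, the set $\Sigma(A)$ has $O(n^{2/3})$ elements, each at most $2n^2$. Hence there are $\exp(O(n^{2/3}\log n))$ types.

If the sets of some type have a complement of order at least $4$, then by Lemma~\ref{lem:large} there are at most $e^{\kappa n}$ sets of that type. So the number of tiles in $[n]$ with such a complement is at most
$$\exp\big(\kappa n+O(n^{2/3}\log n)\big)=O(e^{n/4}).$$
Lemma~\ref{lem:small} deals with the remaining tiles in the statement.
\end{proof}

\subsection{Complements of order at least four}

A tile with complement $B$ corresponds to a partition of $\Z_N$ into translates of $B$. We reveal a random such partition one part at a time. Each revealed part excludes some candidates for later parts, and the only candidates that are safe from exclusion are those congruent to the correct one modulo $N$. When the order is at least $4$, there are few of these.

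\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $B$ have least period $N$ and order $s\ge4$, and let $\mathcal A$ be the family of sets $A\subseteq[n]$ with $A\oplus B=\Z$. We may assume that $\mathcal A$ is non-empty. Every member of $\mathcal A$ has size $k:=N/s$. Put $y:=n/k\ge1$.

For $u\in[n]$, let $S_u$ be the image of $u+B$ in $\Z_N$, so $|S_u|=s$. Then $A\in\mathcal A$ if and only if the sets $S_a$ with $a\in A$ partition $\Z_N$. As $N$ is the least period of $B$,
\begin{equation}\label{eq:twins}
S_u=S_v\quad\text{if and only if}\quad u\equiv v\pmod N.
\end{equation}
Let $t(u)$ be the number of $v\in[n]$ with $v\equiv u\pmod N$, and for $A\in\mathcal A$ let
$$\bar t(A):=\frac1k\sum_{a\in A}t(a).$$

\begin{claim}\label{cl:entropy}
If $A$ is uniformly distributed on $\mathcal A$, then
$$\log|\mathcal A|\le k\,\E\int_0^1\log\big((1-z)\bar t(A)+zy\big)\,dz.$$
\end{claim}

\begin{proof}
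For $x\in\Z_N$, let $C_x:=\{u\in[n]:x\in S_u\}$, and let $a_x$ be the unique element of $A\cap C_x$. The variables $a_x$ determine $A$, so their joint entropy is $\log|\mathcal A|$.

Give each $x\in\Z_N$ a label $\tau_x$, uniform on $[0,1]$, independently of the other labels and of $A$. We reveal the variables $a_x$ in decreasing order of label. Let
$$R_x:=\bigcup_{x':\,\tau_{x'}>\tau_x}S_{a_{x'}}\qquad\text{and}\qquad Z_x:=\big|\{u\in C_x:S_u\cap R_x=\emptyset\}\big|.$$
For fixed labels, both $R_x$ and the set counted by $Z_x$ are determined by the variables revealed before $a_x$. If $x\in R_x$, then those variables also determine $a_x$. If $x\notin R_x$, then $a_x$ is one of the $Z_x$ counted elements. Applying the chain rule for entropy, and then averaging over the labels, gives
\begin{equation}\label{eq:chain}
\log|\mathcal A|\le\sum_{x\in\Z_N}\E\big[\mathbf 1_{\{x\notin R_x\}}\log Z_x\big],
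\end{equation}
where the expression in brackets is read as $0$ when $x\in R_x$.

Now fix $A$ and $x$, and condition on $\tau_x=\xi$. We have $x\notin R_x$ exactly when the other $s-1$ points of $S_{a_x}$ have labels below $\xi$. This has probability $\xi^{s-1}$; condition on it as well.

The set $C_x$ contains all $t(a_x)$ elements of $[n]$ that are congruent to $a_x$ modulo $N$. Let $u$ be any other element of $C_x$. By~\eqref{eq:twins}, the sets $S_u$ and $S_{a_x}$ are distinct. They have the same size, so $S_u$ meets $S_b$ for some $b\in A\setminus\{a_x\}$. For $u$ to be counted by $Z_x$, all $s$ points of $S_b$ must have labels below $\xi$. As $S_b$ is disjoint from $S_{a_x}$, this has conditional probability $\xi^s$. The conditional expectation of $Z_x$ is therefore at most
$$(1-\xi^s)t(a_x)+\xi^s|C_x|.$$
By Jensen's inequality and the substitution $z=\xi^s$,
\begin{align*}
\E\big[\mathbf 1_{\{x\notin R_x\}}\log Z_x\,\big|\,A\big]
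&\le\int_0^1\xi^{s-1}\log\big((1-\xi^s)t(a_x)+\xi^s|C_x|\big)\,d\xi\\
&=\frac1s\int_0^1\log\big((1-z)t(a_x)+z|C_x|\big)\,dz.
\end{align*}
As $x$ ranges over $\Z_N$, the mean of $t(a_x)$ is $\bar t(A)$, and the mean of $|C_x|$ is $ns/N=y$. So, summing over $x$ and using Jensen's inequality once more, the claim follows from~\eqref{eq:chain}.
\end{proof}

\begin{claim}\label{cl:twins}
Every $A\in\mathcal A$ satisfies $\bar t(A)\le\max\{1,2y/5\}$.
\end{claim}

\begin{proof}
If $n<N$ then $\bar t(A)=1$. Otherwise write $n=pN+n'$, with $p\ge1$ and $0\le n'<N$. Exactly $n'$ residue classes modulo $N$ contain $p+1$ elements of $[n]$, and the others contain $p$. The $k$ elements of $A$ lie in distinct classes, so $\bar t(A)\le p+\rho$, where $\rho:=\min\{1,n'/k\}$. On the other hand, $y=ps+n'/k\ge4p+\rho$. Since $\rho\le p$, we have $5(p+\rho)\le2(4p+\rho)$, as required.
\end{proof}

We now combine the claims. Suppose first that $y\ge5/2$, so that $\bar t(A)\le2y/5$. A direct calculation gives
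$$\int_0^1\log\Big(\frac25+\frac{3z}5\Big)\,dz=\frac23\log\frac52-1=1+\log\kappa.$$
Using the inequality $1+\log w\le w$, we obtain
$$\log|\mathcal A|\le k\big(1+\log(\kappa y)\big)\le k\kappa y=\kappa n.$$
Now suppose that $y<5/2$, so that $\bar t(A)\le1$. By concavity of the logarithm,
$$\log|\mathcal A|\le k\log\frac{1+y}2\le k\Big(\log2+\frac{y-3}4\Big)\le k\Big(\frac y4-\frac1{20}\Big)\le0.23\,n\le\kappa n,$$
where we used $k>2n/5$. This proves the lemma.
\end{proof}

\subsection{Complements of order two or three}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Suppose that $A\oplus B=\Z$, where $A\subseteq[n]$ and $B$ has least period $N$ and order $s\in\{2,3\}$. Translate $B$ so that $0\in B$, and let $m$ be the greatest common divisor of its elements. Then $m$ divides $N$. As $B\subseteq m\Z$, each residue class modulo $m$ is tiled separately, and so contains exactly $q:=N/(sm)$ elements of $A$. In particular, $q$ is an integer.

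If $q=1$ then $B=m\Z$, which has order $1$. If $s=q=2$, then $N=4m$ and $B_0$ is $\{0,m\}$ or $\{0,3m\}$, so $B$ is a translate of $\{0,m\}+4m\Z$. We may therefore assume that
\begin{equation}\label{eq:cases}
s=2\text{ and }q\ge3,\qquad\text{or}\qquad s=3\text{ and }q\ge2.
\end{equation}

Let $\zeta\ne1$ be an $N$th root of unity with $A(\zeta)\ne0$. Then $B_0(\zeta)=0$ by~\eqref{eq:crit}. If two or three complex numbers of modulus $1$ sum to zero, then they are equally spaced on the circle. As $0\in B_0$, it follows that $\zeta^{sb}=1$ for every $b\in B$, and hence $\zeta^{sm}=1$. Thus $(x^{sm}-1)A(x)$ vanishes at every $N$th root of unity, which says that the image of $A$ in $\Z_N$ is invariant under translation by $sm$. The orbits of this translation have size $q$. We conclude that
\begin{itemize}
\item[$(*)$] each residue class modulo $m$ contains exactly $q$ elements of $A$, and these are congruent modulo $sm$ and distinct modulo $sqm$.
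\end{itemize}
As $qm=|A|\le n$, there are at most $2n^2$ choices of $(s,q,m)$. It suffices to show that, for each choice satisfying~\eqref{eq:cases}, at most $e^{n/4}$ subsets of $[n]$ have property $(*)$.

Consider a residue class modulo $m$ that contains $L$ elements of $[n]$, and let $F$ be the number of ways to choose the elements of $A$ in this class. The values of $L$ sum to $n$, so it is enough to prove that $F\le e^{L/4}$. The $L$ elements split into $s$ classes modulo $sm$, whose sizes $\ell_1,\ldots,\ell_s$ differ by at most $1$. So
$$F=P_q(\ell_1)+\cdots+P_q(\ell_s),$$
where $P_q(\ell)$ is the number of complete systems of residues modulo $q$ contained in $[\ell]$. This is a product of $q$ non-negative integers with sum $\ell$. Hence $P_q(\ell)=0$ for $\ell<q$, and, since every non-negative integer $w$ satisfies $w\le2^{w-1}$ and $w\le3^{w/3}$,
$$P_q(\ell)\le\min\{2^{\ell-q},3^{\ell/3}\}.$$

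Suppose that $s=2$ and $q\ge3$. Using the first bound for $\ell\le6$ and the second for $\ell\ge6$ gives $P_q(\ell)\le9e^{-3}e^{\ell/2}$ for all $\ell$. Therefore
$$F\le9e^{-3}\big(e^{1/4}+e^{-1/4}\big)e^{L/4}<0.93\,e^{L/4}.$$

Suppose that $s=3$ and $q\ge2$. As $2<e^{3/4}$, and $P_q(\ell)=0$ for $\ell<2$, the first bound gives $P_q(\ell)\le e^{3(\ell-2)/4}$ for all $\ell$. The largest $\ell_i$ is at most $(L+2)/3$, and the other two are at most $(L+1)/3$. Therefore
$$F\le e^{-3/2}\big(e^{1/2}+2e^{1/4}\big)e^{L/4}<0.95\,e^{L/4}.$$
In both cases $F\le e^{L/4}$, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{th:count} and~\ref{th:typical}}\label{sec:count}

Let $G(n,m)$ be the number of $m$-paired subsets of $[n]$. A set has the complement $\{0,m\}+4m\Z$ if and only if it is $m$-paired, because two translates of $\{0,1\}$ partition $\Z_4$ exactly when they differ by $2$. Recall that paired sets are not AP tiles, and that the size of an $m$-paired set determines $m$. So Theorem~\ref{th:rare} gives
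\begin{equation}\label{eq:sum}
\Tn(n)=\sum_{m\le n/2}G(n,m)+O(n^2e^{n/4}).
\end{equation}
It remains to evaluate the sum.

\begin{proof}[Proof of Theorem~\ref{th:count}]
Consider a residue class modulo $m$ that contains $L$ elements of $[n]$. The number $f(L)$ of admissible pairs in this class is the number of pairs in $[L]$ whose difference is $2$ modulo $4$. For $L=4a$, $4a+1$, $4a+2$ and $4a+3$ this equals $2a^2$, $2a^2+a$, $2a^2+2a$ and $2a^2+3a+1$ respectively. So $f(L)=\lfloor L^2/8\rfloor$. It vanishes for $L\le2$, and its next values are as follows.
$$\begin{array}{c|ccccccc}
L&3&4&5&6&7&8&9\\ \hline
f(L)&1&2&3&4&6&8&10\\
L^{-1}\log f(L)&0&0.1733&0.2197&0.2310&0.2560&0.2599&0.2558
\end{array}$$
For $L\ge10$, the function $L^{-1}\log(L^2/8)$ is decreasing and less than $0.253$. Hence $f(L)\le6^{L/7}$ whenever $L\ne8$.

The number $G(n,m)$ is the product of $f(L)$ over the $m$ residue classes. If $m<n/9$ or $m>n/7$, then no class has $L=8$, and so $G(n,m)\le6^{n/7}$. These values of $m$ contribute $O(n6^{n/7})$ to~\eqref{eq:sum}.

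Write $m=j+i$. If $n/9\le m\le n/8$, then $i\le0$. Here $n-8m$ classes have $L=9$ and the others have $L=8$, so
\begin{equation}\label{eq:left}
G(n,m)=8^m(5/4)^{n-8m}=8^j(5/4)^r\alpha^{-i}.
\end{equation}
If $n/8<m\le n/7$, then $i\ge1$. Here $8m-n$ classes have $L=7$ and the others have $L=8$, so
\begin{equation}\label{eq:right}
G(n,m)=8^m(3/4)^{8m-n}=8^j(4/3)^r\beta^{i}.
\end{equation}
Summing the right-hand side of~\eqref{eq:left} over all $i\le0$, and that of~\eqref{eq:right} over all $i\ge1$, gives $c_r8^j$. The terms that this adds form two geometric series, starting at $m=n/9+O(1)$ and at $m=n/7+O(1)$. Their sums are $O(10^{n/9})$ and $O(6^{n/7})$ respectively. Since $10^{1/9}$ and $e^{1/4}$ are both less than $6^{1/7}$, the theorem follows from~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
Let $A$ be a non-AP tile that is not counted in Theorem~\ref{th:rare}. Then each complement of $A$ is a translate of $\{0,m\}+4m\Z$ for some $m$, so $A$ is $m$-paired and $m=|A|/2$. By Theorems~\ref{th:count} and~\ref{th:rare}, the other non-AP tiles make up a proportion
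$$O\big(n^2e^{n/4}8^{-n/8}\big)=O(0.991^n)$$
of the total. This proves (i). Part (ii) follows from (i) on dividing~\eqref{eq:left} and~\eqref{eq:right} by $\Tn(n)$.
\end{proof}

\section{Proof of Theorem~\ref{th:high}}\label{sec:high}

We construct a tile of $\Z_M\times\Z^{d-1}$, with $M$ close to $n/3$, that almost fills a box but has no subgroup as a complement. We then lift each of its points to $\Z^d$ in one of three ways. Splitting fibres between neighbouring tiles, so as to impose conditions on their relative positions, is a simple instance of the encoding method used by Greenfeld and Tao~\cite{GT}.

\begin{proof}[Proof of Theorem~\ref{th:high}]
Let $n\ge60$, and put $h:=\lfloor n/12\rfloor$, $M:=4h$ and $w:=n-1$. Let $e_1,e_2$ be the first two standard basis vectors of $\Z^{d-1}$, and let
$$E:=\{0,1\}+\{0,2h\}\subseteq\Z_M,\qquad E':=\{0,1,2,3\}+\{0,2h\}\subseteq\Z_M.$$
We define $X\subseteq\Z_M\times\Z^{d-1}$ by specifying its fibres $X_u:=\{x:(x,u)\in X\}$. Set
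\begin{align*}
X_0&:=\Z_M\setminus\{h,2h,3h\},& X_{we_1}=X_{we_2}=X_{we_1+we_2}&:=\{0\},\\
X_{e_2}&:=\Z_M\setminus(E+h),& X_{e_2+we_1}&:=E,\\
X_{e_1}&:=\Z_M\setminus(E'+h),& X_{e_1+we_2}&:=E'.
\end{align*}
Set $X_u:=\Z_M$ for every other $u\in\{0,\ldots,w-1\}^{d-1}$, and let all remaining fibres be empty. Then
$$k:=|X|=Mw^{d-1}=n^d/3-O(n^{d-1}).$$

\begin{claim}\label{cl:tiles}
The set $X$ tiles $\Z_M\times\Z^{d-1}$.
\end{claim}

\begin{proof}
For $z\in\Z^{d-1}$, let $\phi(z)$ be $0$, $h$, $2h$ or $3h$ according as $(z_1,z_2)$ is congruent modulo $2$ to $(0,0)$, $(1,0)$, $(1,1)$ or $(0,1)$. We translate $X$ by the vectors $(\phi(z),wz)$, and need only check the fibres over $wz$, $e_2+wz$ and $e_1+wz$.

The values of $\phi$ at $z-e_1$, $z-e_2$ and $z-e_1-e_2$ are the three elements of $\phi(z)+\{h,2h,3h\}$. So the fibre over $wz$ is covered exactly once. Next, $\phi(z-e_1)=\phi(z)\pm h$ and $E-h=E+h$. So $E+\phi(z-e_1)$ is precisely the set missing from $X_{e_2}+\phi(z)$, and the fibre over $e_2+wz$ is covered exactly once. The same argument, with $E'$ in place of $E$, applies to the fibre over $e_1+wz$.
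\end{proof}

\begin{claim}\label{cl:nolattice}
No subgroup of $\Z_M\times\Z^{d-1}$ is a complement of $X$.
\end{claim}

\begin{proof}
Suppose that $X$ contains exactly one element from each coset of a subgroup $\Gamma$. As $X$ has a full fibre, $\Gamma$ meets $\Z_M\times\{0\}$ trivially. Let $\Gamma'$ be the projection of $\Gamma$ to $\Z^{d-1}$. Exactly $M$ cosets of $\Gamma$ lie over each coset of $\Gamma'$, so the sizes $|X_u|$ sum to $M$ on each coset of $\Gamma'$.

The fibres that are neither full nor empty have sizes $M-3$, $M-4$, $M-8$, $1$, $1$, $1$, $4$ and $8$. Since $M\ge20$, the fibre $X_0$ can only be completed by the three fibres of size $1$. Hence $\Gamma$ contains elements $(g_1,we_1)$ and $(g_2,we_2)$.

The points of those three fibres are congruent modulo $\Gamma$ to $(-g_1,0)$, $(-g_2,0)$ and $(-g_1-g_2,0)$. These must be distinct and lie outside $X$, so
$$\{g_1,g_2,g_1+g_2\}=\{h,2h,3h\}.$$
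As $h+3h=0$, one of $g_1$ and $g_2$ equals $2h$. If $g_1=2h$, then the points $(0,e_2)$ and $(2h,e_2+we_1)$ of $X$ are congruent modulo $\Gamma$. If $g_2=2h$, then so are $(0,e_1)$ and $(2h,e_1+we_2)$. Either way we have a contradiction.
\end{proof}

A \emph{lift} of $X$ is a subset of $\Z^d$ obtained by replacing the first coordinate of each point of $X$ with one of its three representatives in $[3M]$. There are $3^k$ lifts, and they all lie in the translate $[n]\times\{0,\ldots,w\}^{d-1}$ of $[n]^d$. Each lift is a tile: the preimage in $\Z^d$ of the complement found in Claim~\ref{cl:tiles} is a complement for it. We finish by showing that a uniformly random lift $A$ is a lattice tile with probability $o(1)$.

Fix a subgroup $\Lambda\le\Z^d$ of index $k$ that is a complement of some lift $A_0$. By Claim~\ref{cl:nolattice}, it does not contain $v:=(M,0,\ldots,0)$. For each $a\in A_0$, choose $a^*\in\{a+v,a-v\}$ with first coordinate in $[3M]$, and join $a$ to the point $a'\in A_0$ that is congruent to $a^*$ modulo $\Lambda$. Note that $a'\ne a$. The resulting graph on $A_0$ has no isolated vertices. Adjacent points differ by $\pm v$ modulo $\Lambda$, so its maximum degree is at most $2$. It therefore has a matching with at least $k/3$ edges.

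For each edge $aa'$ of this matching, the random lift $A$ contains both $a^*$ and $a'$ with probability $1/9$. These events are independent, and each of them prevents $\Lambda$ from being a complement of $A$. Thus
$$\Pr(A\oplus\Lambda=\Z^d)\le(8/9)^{k/3}.$$
A subgroup of index $k$ contains $k\Z^d$ and is generated by $d$ elements, so there are at most $k^{d^2}$ choices of $\Lambda$. By a union bound, $(1-o(1))3^k$ lifts are not lattice tiles.
\end{proof}

\section{Conclusion}\label{sec:end}

The tiles in $[n]$ with complement $m\Z$, and those with complement $\{0,m\}+4m\Z$, account for all but $O(n^2e^{n/4})$ of the total. We do not expect this error term to be sharp. The next family appears to come from the complements $\{0,m\}+6m\Z$. Taking $m=\lfloor n/12\rfloor$ gives at least $16$ choices in each residue class modulo $m$, and hence $\Omega(2^{n/3})$ tiles. For comparison, $2^{1/3}=1.2599\ldots$ and $e^{1/4}=1.2840\ldots$.

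\begin{conj}
The bound in Theorem~\ref{th:rare} can be improved to $O(2^{n/3})$.
\end{conj}

Theorems~\ref{th:BKT}, \ref{th:count} and~\ref{th:high} determine the exponential growth rate of the number of non-lattice tiles in $[n]^d$ for every $d\ne2$. The construction in Section~\ref{sec:high} uses one coordinate for the lifts and two more to exclude lattice tilings, so it does not apply in the plane.

\begin{qn}
What is the exponential growth rate of the number of non-lattice tiles contained in $[n]^2$?
\end{qn}

\end{document}
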